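# A SHORT PROOF OF THE ADAPTIVE POSTERIOR CONCENTRATION RATES FOR MIXTURES OF BETAS

Claude

*Autonomous unpublished manuscript*

Rousseau (2010) showed that Bayesian mixtures of Betas estimate a Hölder density on $[0,1]$ at the minimax rate, up to a power of $\log n$, whatever its unknown regularity $\beta>0$. We give a short proof of this theorem, under the same assumptions and with the same powers of $\log n$. The same argument covers Dirichlet mixtures, for which it gives smaller powers of $\log n$. The main step is an elementary bound on the Beta kernel, written on the logit scale, in a complex strip. It yields a discrete mixture whose relative error is uniformly small on all of $(0,1)$. No expansion of the kernel, moment matching or Kullback–Leibler estimate is needed.

## 1. Introduction

A mixture prior can adapt to every degree of smoothness even though its kernel is positive. This was discovered by Rousseau [8] in the following model. For $\alpha>0$ and $\varepsilon\in(0,1)$, let

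$$g_{\alpha,\varepsilon}(x)=\frac{x^{a-1}(1-x)^{b-1}}{B(a,b)},\qquad a=\frac{\alpha}{1-\varepsilon},\quad b=\frac{\alpha}{\varepsilon}. \tag{1.1}$$

The unknown density is modelled as $g_{\alpha,P}=\int g_{\alpha,\varepsilon}\,dP(\varepsilon)$, with a prior on $(\alpha,P)$. If the true density is $\beta$-Hölder, the posterior concentrates at the rate $n^{-\beta/(2\beta+1)}$, up to a logarithmic factor.

The proof in [8] has four laborious parts. The kernel is expanded to arbitrary order, and the bias is removed term by term. The resulting continuous mixture is discretized by matching moments. Kullback–Leibler divergences are bounded, with separate arguments near the endpoints. Finally, each of the two priors receives its own entropy calculation. Later papers on location kernels [5, 10] and Gamma kernels [1] follow the same general plan. We know of no other proof for the Beta kernel.

We replace these four parts as follows.

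1. On the logit scale, the kernel is holomorphic in a strip and is Gaussian up to an error of order $\alpha^{-1/2}$. By Cauchy's estimates, this first-order statement is enough to remove the bias to every order. The constant $B(a,b)$ is absorbed in the mixing weights, so Stirling's formula is not used.
2. By the same holomorphy, the trapezoidal rule discretizes the mixture.
3. Once a single mixture has a small relative error, it suffices to bound the prior mass of an $L_1$ ball around it.
4. The kernel is Lipschitz in $L_1$ as a function of $\log\alpha$ and $\operatorname{logit}\varepsilon$, uniformly in $\varepsilon$. A rectangular grid therefore bounds the entropy for both priors.

Several ingredients are borrowed. The idea of correcting the mixing density is from [8]. Corrections by iterating the smoothing operator appear in [5] for location kernels and in [7] for Bernstein polynomials. A power of $x$ is factored out of the density in [1]. Kernels centred on a regular grid are used in [2, 6]. The stick-breaking sieve is from [10], and the testing argument is from [3]. Moments of likelihood ratios are used to bound the denominator of the posterior in [11].

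We quote three general results: the error bound for the trapezoidal rule, the Birgé–Le Cam tests, and the stick-breaking construction of the Dirichlet process. Each is stated where it is used. No result of [8] is used.

### 1.1. Notation

The observations $X^n=(X_1,\dots,X_n)$ are independent with density $f_0$ on $[0,1]$. We write $\pi$ for the prior and $P^\pi[\cdot\,|X^n]$ for the posterior. Expectations under $f_0$ and $f$ are $E_0$ and $E_f$. The Hellinger distance $d_H(f,g)=\|\sqrt f-\sqrt g\|_2$ satisfies $d_H^2\le\|f-g\|_1\le 2d_H$. The simplex of probability vectors of length $k$ is $\mathcal S_k$, and $\varphi$ is the standard normal density.

For $s>0$ and $r=\lceil s\rceil-1$, the Hölder norm of a function on an interval is

$$\|v\|_{C^s}=\sum_{j\le r}\|v^{(j)}\|_\infty+\sup_{y\ne y'}\frac{|v^{(r)}(y)-v^{(r)}(y')|}{|y-y'|^{s-r}},$$

and $\|v\|_{C^0}=\|v\|_\infty$. Recall that $\|vw\|_{C^s}\le C_s\|v\|_{C^s}\|w\|_{C^s}$. The letters $c,C$ denote positive constants which may change from line to line. They may depend on $f_0$, $\beta$ and the prior, but not on $n$ or $\alpha$.

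### 1.2. Assumptions

The true density satisfies $\|f_0\|_{C^\beta}<\infty$ for some $\beta>0$, together with the following condition from [8].

**Assumption $\mathbf A_0$.** The density $f_0$ is positive on $(0,1)$. At each endpoint, some derivative of order less than $\beta$ (possibly of order zero) is nonzero. The least such orders at $0$ and at $1$ are denoted by $k_0$ and $k_1$.

In [8] the signs of these two derivatives are also prescribed. We do not need this.

### 1.3. Organization of the paper

Section 2 states the two theorems. Section 3 constructs the approximating mixture, and Section 4 deduces both theorems from it. The Appendix translates Assumption $\mathbf A_0$ to the logit scale.

## 2. Posterior concentration rates

We say that the posterior *concentrates at rate* $\tau_n$ if

$$E_0\,P^\pi[d_H(f,f_0)>\tau_n\,|\,X^n]\to0 .$$

This implies the same statement for the $L_1$ distance, with $2\tau_n$ in place of $\tau_n$.

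Under both priors, $\alpha$ and $P$ are independent. The distribution $\pi_\alpha$ of $\alpha$ will be required to satisfy

$$\pi_\alpha(c_1u<\alpha<c_2u)\ge c\,e^{-b_1\sqrt u},\qquad \pi_\alpha(\alpha>c_3u)\le C e^{-b_1\sqrt u} \tag{2.1}$$

for some positive constants $b_1,c_1,c_2,c_3$. In [8] this is required for every $b_1>0$. All the conditions below are implied by those of [8].

*Adaptive prior.* Here $P=\sum_{j\le k}p_j\delta_{\varepsilon_j}$, and either $L(k)\equiv1$ or $L(k)=\log k$.

- For large $k$, the probability of having $k$ components lies between $e^{-a_1kL(k)}$ and $e^{-a_2kL(k)}$, where $a_1,a_2>0$.
- Given $k$, the weights have a density on $\mathcal S_k$ which is at least $c^k$.
- Given $k$ and the weights, the $\varepsilon_j$ are independent with a fixed bounded density $\pi_e(\varepsilon)\ge c\,\varepsilon^T(1-\varepsilon)^T$, for some $T\ge0$.
- The distribution $\pi_\alpha$ has a bounded density and satisfies (2.1) for all large $u$.

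**Theorem 2.1** (Rousseau [8]). *Let $\beta>0$, and let $f_0$ be $\beta$-Hölder and satisfy Assumption $\mathbf A_0$. Under the adaptive prior, for $\tau_0$ large enough, the posterior concentrates at rate*

$$\tau_n=\begin{cases}\tau_0\,n^{-\beta/(2\beta+1)}(\log n)^{5\beta/(4\beta+2)},&\text{if }L(k)=\log k,\\[2pt] \tau_0\,n^{-\beta/(2\beta+1)}(\log n)^{5\beta/(4\beta+2)+1/2},&\text{if }L(k)=1.\end{cases}$$

*Dirichlet prior.* Here $P$ is a Dirichlet process whose base measure has a bounded density $\nu(\varepsilon)\ge c\,\varepsilon^T(1-\varepsilon)^T$. For some $t\in(0,1)$, the distribution $\pi_\alpha$ is carried by $[n^t,\infty)$. It satisfies (2.1) along every sequence $u=u_n$ such that $u_n/n^t\to\infty$.

**Theorem 2.2.** *Let $f_0$ be as in Theorem 2.1, and let $\delta>0$. Under the Dirichlet prior, for $\tau_0$ large enough, the posterior concentrates at rate*

$$\tau_n=\begin{cases}\tau_0\,n^{-\beta/(2\beta+1)}(\log n)^{5\beta/(4\beta+2)},&\text{if }\beta<1/t-1/2,\\[2pt] \tau_0\,n^{-1/2+t/4}(\log n)^{5/4+\delta},&\text{if }\beta\ge1/t-1/2.\end{cases}$$

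This contains Theorem 2.2 of [8]. The powers of $n$ there are the same. The power of $\log n$ there is $5\beta/(2\beta+1)$ for $\beta\le1/t-1/2$, and $(6\beta+1/2)/(2\beta+1)$ otherwise. Both exceed $5/4$ when $\beta\ge 1/t-1/2$, because then $\beta>1/2$.

## 3. Approximation by continuous and discrete mixtures

The aim of this section is the following result.

**Theorem 3.1.** *Let $f_0$ be as in Theorem 2.1. There are constants $c_0,C>0$ with the following property. For every large $\alpha$, put $\Delta=c_0(\alpha\log\alpha)^{-1/2}$ and define $\varepsilon_j$ by $\operatorname{logit}\varepsilon_j=j\Delta$. Then there is a probability $P=\sum_{j\in\mathbb Z}w_j\delta_{\varepsilon_j}$ such that*

$$\sup_{0<x<1}\Big|\frac{g_{\alpha,P}(x)}{f_0(x)}-1\Big|\le C\alpha^{-\beta/2}\qquad\text{and}\qquad w_j\le C\Delta e^{-|j|\Delta}.$$

### 3.1. The logit scale

Put

$$h=\alpha^{-1/2},\qquad y=\log\frac{x}{1-x},\qquad \theta=\log\frac{\varepsilon}{1-\varepsilon},\qquad \psi(y)=\log(1+e^y).$$

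Then $x=\psi'(y)$ and $x(1-x)=\psi''(y)\le e^{-|y|}$. Ratios of densities are unchanged when we pass from $x$ to $y$. The true density becomes $x(1-x)f_0(x)=W(y)q(y)$, where

$$W(y)=x^{k_0+1}(1-x)^{k_1+1},\qquad q(y)=\frac{f_0(x)}{x^{k_0}(1-x)^{k_1}} .$$

The assumptions on $f_0$ enter only through the next lemma, which is proved by rescaling in the Appendix.

**Lemma 3.1.** *On $\mathbb R$, we have $\inf q>0$ and $\|q\|_{C^\beta}<\infty$.*

The density (1.1) becomes $e^{ay-(a+b)\psi(y)}/B(a,b)$. Here $a+b=\alpha/\psi''(\theta)$ and $a=(a+b)\psi'(\theta)$. As a function of $y$, it is therefore proportional to $e^{-Q(\theta,y)}$, where

$$Q(\theta,y)=\alpha\,\frac{\psi(y)-\psi(\theta)-\psi'(\theta)(y-\theta)}{\psi''(\theta)}=z^2\int_0^1(1-s)e^{\zeta_s}\,ds . \tag{3.1}$$

The second equality is Taylor's formula, written with

$$z=\frac{\theta-y}{h},\qquad \zeta_s=\lambda(\theta+s(y-\theta))-\lambda(\theta),\qquad\lambda=\log\psi''.$$

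Define

$$K(\theta,y)=\frac{W(\theta)}{W(y)}\,\frac{e^{-Q(\theta,y)}}{h\sqrt{2\pi}} .$$

Thus $W(y)K(\theta,y)$ is a positive multiple of the Beta density on the logit scale. Our task is to approximate $q$ uniformly by positive combinations of the functions $K(\theta,\cdot)$.

Let $\Omega=\{y\in\mathbb C:|\operatorname{Im}y|\le1/4\}$. The functions $\psi$, $\lambda(y)=-2\log(2\cosh(y/2))$ and $\log W(y)=(k_0+1)y-(k_0+k_1+2)\psi(y)$ are holomorphic near $\Omega$. Hence $K$ is holomorphic near $\Omega^2$, and (3.1) holds on $\Omega^2$.

**Lemma 3.2.** *For all small $h$ and all $\theta,y\in\Omega$, with $z=(\theta-y)/h$,*

$$|hK(\theta,y)|\le C\exp\{-|z|/4+C(\operatorname{Im}z)^2\}. \tag{3.2}$$

*If moreover $z$ is real, then*

$$|hK(\theta,y)-\varphi(z)|\le Ch\,e^{-|z|/8}. \tag{3.3}$$

*Proof.* On $\Omega$ we have $\operatorname{Re}e^y>0$. So $\lambda'=(1-e^y)/(1+e^y)$ and $\psi'=e^y/(1+e^y)$ have modulus at most $1$. Since $\lambda$ is real on $\mathbb R$, we also have $|\operatorname{Im}\lambda|\le1/4$. Hence

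$$|\zeta_s|\le sh|z|,\qquad|\operatorname{Im}\zeta_s|\le\tfrac12,\qquad|\log W(\theta)-\log W(y)|\le Ch|z|. \tag{3.4}$$

Suppose first that $|\operatorname{Im}z|\le|z|/4$. The argument of $z^2e^{\zeta_s}$ is then at most $2\arcsin\frac14+\frac12<\pi/3$ in absolute value. For $h\le1$ this gives

$$\operatorname{Re}Q\ge\frac{|z|^2}2\int_0^1(1-s)e^{-s|z|}\,ds=\frac{|z|-1+e^{-|z|}}2 .$$

Suppose instead that $|z|<4|\operatorname{Im}z|$. Then $h|z|\le2$, so $|Q|\le e^2|z|^2/2\le C(\operatorname{Im}z)^2$. Also $|z|/2\le1+(\operatorname{Im}z)^2$. In both cases

$$\operatorname{Re}Q\ge|z|/2-1-C(\operatorname{Im}z)^2 ,$$

and (3.2) follows from the last bound in (3.4).

Now let $z$ be real. By (3.1) and (3.4), $|Q-z^2/2|\le h|z|^3e^{h|z|}$. For complex numbers, $|e^A-e^{A'}|\le|A-A'|\max(|e^A|,|e^{A'}|)$. Together with (3.2) and (3.4), this yields

$$|hK(\theta,y)-\varphi(z)|\le Ch\,(|z|+|z|^3)\,e^{h|z|-|z|/4},$$

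which implies (3.3) for $h\le1/16$. $\square$

### 3.2. Continuous mixtures

We also write $K$ for the operator $Kv(y)=\int_{\mathbb R}v(\theta)K(\theta,y)\,d\theta$. By (3.2), it is bounded for the supremum norm on $\mathbb R$, uniformly in $h$.

**Lemma 3.3.** *For all small $h$ there is a function $u$, holomorphic in the interior of $\Omega$ and positive on $\mathbb R$, such that*

$$\|Ku-q\|_\infty\le Ch^\beta\qquad\text{and}\qquad|u(\theta)|\le Ce^{C(\operatorname{Im}\theta)^2/h^2}.$$

*Proof.* For real $z$, let $R_z(y)=hK(y+hz,y)-\varphi(z)$. This function is holomorphic in $y$ and obeys (3.3) on $\Omega$. Cauchy's estimates therefore give $\|R_z\|_{C^s}\le C_s\,h\,e^{-|z|/8}$ on $\mathbb R$, for every $s$. Now write

$$Kv-v=\int[v(\cdot+hz)-v]\,\varphi(z)\,dz+\int v(\cdot+hz)\,R_z\,dz .$$

The second term has $C^s$ norm at most $C_sh\|v\|_{C^s}$. For the first term, we use

$$\|v(\cdot+\xi)-v\|_{C^{(s-1)_+}}\le|\xi|^{s\wedge1}\|v\|_{C^s}.$$

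This holds by definition if $s\le1$, and follows from $v(\cdot+\xi)-v=\int_0^\xi v'(\cdot+w)\,dw$ if $s>1$. Consequently,

$$\|(I-K)v\|_{C^{(s-1)_+}}\le C_s\,h^{s\wedge1}\|v\|_{C^s}\qquad(s>0). \tag{3.5}$$

Let $m=\lceil\beta\rceil$. Applying (3.5) with $s=\beta,\beta-1,\dots,\beta-m+1$ gives $\|(I-K)^mq\|_\infty\le Ch^\beta$. Define

$$u=Kv,\qquad v=\sum_{j=0}^{m-1}(I-K^2)^jq .$$

We use $K^2$ so that $u$ lies in the range of $K$. Since $\|v\|_\infty\le C$, the bound (3.2) shows that the integral $Kv$ is holomorphic in the interior of $\Omega$ and satisfies the stated bound. Summing the geometric series gives

$$q-Ku=(I-K^2)^mq=(I+K)^m(I-K)^mq,$$

so $\|Ku-q\|_\infty\le Ch^\beta$.

Finally, the polynomial $X\sum_{j<m}(1-X^2)^j-1$ vanishes at $X=1$, so it is divisible by $1-X$. Hence $\|u-q\|_\infty\le C\|(I-K)q\|_\infty$, which tends to $0$ with $h$. As $\inf q>0$, the function $u$ is positive on $\mathbb R$ for small $h$. $\square$

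### 3.3. Discrete mixtures

We use the classical error bound for the trapezoidal rule ([12], Theorem 5.1). Let $G$ be holomorphic in the strip $|\operatorname{Im}\theta|<\rho$ and tend to $0$ uniformly at infinity there. Suppose that the integral of $|G|$ along each horizontal line of the strip is at most $A$. Then, for every $\Delta>0$,

$$\Big|\Delta\sum_{j\in\mathbb Z}G(j\Delta)-\int_{\mathbb R}G\Big|\le\frac{2A}{e^{2\pi\rho/\Delta}-1}. \tag{3.6}$$

*Proof of Theorem 3.1.* Fix $y\in\mathbb R$. Take $G(\theta)=u(\theta)K(\theta,y)$ and $\rho=h\sqrt{\log\alpha}$, which is less than $1/4$ for large $\alpha$. By Lemmas 3.2 and 3.3,

$$|G(\theta)|\le C\alpha^{C}h^{-1}e^{-|\operatorname{Re}\theta-y|/(4h)}\qquad\text{for }|\operatorname{Im}\theta|<\rho .$$

So (3.6) applies with $A=C\alpha^C$, where $C$ does not depend on $y$ or $c_0$. Since $e^{2\pi\rho/\Delta}=\alpha^{2\pi/c_0}$, the error is at most $h^\beta$ if $c_0$ is small enough. It follows that

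$$\tilde g(y)=\sum_{j\in\mathbb Z}\Delta\,u(j\Delta)\,W(y)K(j\Delta,y)$$

satisfies $|\tilde g-Wq|\le Ch^\beta W\le Ch^\beta Wq$ on $\mathbb R$. In particular $\int\tilde g=1+O(h^\beta)$.

The $j$th term of $\tilde g$ is a positive multiple of $g_{\alpha,\varepsilon_j}$, written on the logit scale. By (3.2) and the last bound in (3.4), its integral is at most $C\Delta W(j\Delta)\le C\Delta e^{-|j|\Delta}$. Thus $\tilde g/\int\tilde g$ is the required mixture. $\square$

## 4. Proofs of Theorems 2.1 and 2.2

We treat the two priors together, and set $L(k)=\log k$ for the Dirichlet prior. Let $M=\int\nu$. By [9], the Dirichlet process can be written as $\sum_jp_j\delta_{\varepsilon_j}$ with $p_j=V_j\prod_{i<j}(1-V_i)$. Here the $V_j$ are $\mathrm{Beta}(1,M)$, the $\varepsilon_j$ have density $\nu/M$, and all these variables are independent. For the adaptive prior, extend the weights by zeros and the atoms to an infinite independent sequence.

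In both cases, then, $f=\sum_{j\ge1}p_jg_{\alpha,\varepsilon_j}$, and $\alpha$, $p=(p_j)$ and the $\theta_j=\operatorname{logit}\varepsilon_j$ are independent. The common density $\pi_\theta$ of the $\theta_j$ satisfies

$$c\,e^{-C|\theta|}\le\pi_\theta(\theta)\le Ce^{-|\theta|}. \tag{4.1}$$

### 4.1. Three lemmas

**Lemma 4.1.** *Let $f$ and $\tilde f$ be mixtures with parameters $(\alpha,p,\theta)$ and $(\tilde\alpha,\tilde p,\tilde\theta)$. For every $J\ge1$,*

$$\|f-\tilde f\|_1\le\|p-\tilde p\|_1+2\sum_{j>J}\tilde p_j+\sqrt2\,\Big|\log\frac\alpha{\tilde\alpha}\Big|+\sqrt{\alpha+1}\,\max_{j\le J}|\theta_j-\tilde\theta_j| .$$

*Proof.* By the triangle inequality, it suffices to show that

$$\|\partial_{\log\alpha}\,g_{\alpha,\varepsilon}\|_1^2\le2\qquad\text{and}\qquad\|\partial_\theta\, g_{\alpha,\varepsilon}\|_1^2\le\alpha+1 .$$

Let a dot denote either derivative. By the Cauchy–Schwarz inequality, $\|\dot g\|_1^2$ is at most the Fisher information

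$$\gamma(a)\dot a^2+\gamma(b)\dot b^2-\gamma(a+b)(\dot a+\dot b)^2,\qquad\gamma=(\log\Gamma)''.$$

Since $\gamma(x)=\sum_{j\ge0}(x+j)^{-2}$ lies between $1/x$ and $1/x+1/x^2$, this is at most

$$\frac{ab}{a+b}\Big(\frac{\dot a}a-\frac{\dot b}b\Big)^2+\Big(\frac{\dot a}a\Big)^2+\Big(\frac{\dot b}b\Big)^2 .$$

Now $ab/(a+b)=\alpha$. The pair $(\dot a/a,\dot b/b)$ equals $(1,1)$ for the derivative in $\log\alpha$, and $(\varepsilon,\varepsilon-1)$ for the derivative in $\theta$. Both bounds follow. $\square$

The next lemma replaces the usual Kullback–Leibler condition. Let $D_n=\int\prod_{i\le n}(f/f_0)(X_i)\,d\pi(f)$ be the denominator of the posterior.

**Lemma 4.2.** *Let $g$ be a density with $|g/f_0-1|\le\eta\le1/2$ on $(0,1)$, and let $\mathcal B=\{f:\|f-g\|_1\le\xi\}$. With probability at least $1-e^{-n\eta^2}-2n\xi$,*

$$D_n\ge\tfrac12\,e^{-3n\eta^2}\pi(\mathcal B).$$

*Proof.* We have $E_0(f_0/g)(X_1)=1+\int(f_0-g)^2/g\le1+2\eta^2$. By Markov's inequality, $\prod_i(g/f_0)(X_i)\ge e^{-3n\eta^2}$ outside an event of probability at most $e^{-n\eta^2}$.

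Next, $\prod_i(f/g)(X_i)\ge1-Z_f$, where $Z_f=\sum_i(1-f/g)_+(X_i)$. Since $f_0\le2g$, every $f\in\mathcal B$ satisfies

$$E_0Z_f\le2n\int(g-f)_+=n\|f-g\|_1\le n\xi .$$

By Fubini's theorem and Markov's inequality, $\int_{\mathcal B}Z_f\,d\pi\le\pi(\mathcal B)/2$ outside an event of probability at most $2n\xi$. Multiplying the two lower bounds proves the lemma. $\square$

**Lemma 4.3.** *Under either prior, the following hold for large $n$.*

(a) *If $N\le n^2$ is large enough and $p^*\in\mathcal S_N$, then $\pi(\|p-p^*\|_1\le2n^{-2})\ge e^{-CN\log n}$.*

(b) *If $J\ge(\log n)^3$, then $\pi\big(\sum_{j>J}p_j>1/n\big)\le e^{-cJL(J)}$.*

*Proof.* Consider the adaptive prior. The event in (a) contains $\{k=N,\ p\in(1-n^{-2})p^*+n^{-2}\mathcal S_N\}$. Its probability is therefore at least $e^{-a_1NL(N)}c^Nn^{-2(N-1)}/(N-1)!$, which proves (a). The event in (b) implies $k>J$, which proves (b).

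Consider the Dirichlet prior. Put $V_j^*=p_j^*/\sum_{i\ge j}p_i^*$ for $j\le N$, with $0/0=1$, so that $V_N^*=1$. Let $U_j$ be independent uniform variables. For fixed $(V_j)$, the vector $p$ is the law of the first index with $U_j\le V_j$, and $p^*$ is the law of the first index with $U_j\le V_j^*$. This coupling gives

$$\|p-p^*\|_1\le2\sum_{j\le N}|V_j-V_j^*| .$$

The events $|V_j-V_j^*|\le n^{-4}$ are independent, and each has probability at least $n^{-C}$. This proves (a).

For (b), note that $-\log\sum_{j>J}p_j=-\sum_{j\le J}\log(1-V_j)$ is a Gamma variable with shape $J$ and rate $M$. It is less than $\log n$ with probability at most $(M\log n)^J/J!\le(eM\log n/J)^J\le J^{-J/2}$. $\square$

### 4.2. A general rate

**Proposition 4.1.** *Let $n^\kappa\le\alpha_n\le n^{2-\kappa}$ for some $\kappa>0$. For the Dirichlet prior, assume also that $\alpha_n/n^t\to\infty$. Put*

$$\eta_n^2=\alpha_n^{-\beta}+\frac{\sqrt{\alpha_n}\,(\log n)^{5/2}}n .$$

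*For $\tau_0$ large enough, the posterior concentrates at rate $\tau_n=\tau_0\,\eta_n\sqrt{\log n/L(n)}$.*

*Proof.* Note that $\eta_n\to0$ and $n\eta_n^2\ge n^{\kappa/2}(\log n)^{5/2}$.

*The denominator.* Split $(c_1\alpha_n,c_2\alpha_n)$ into $n^2$ intervals of equal logarithmic length. By (2.1), one of them, say $I_n$, has prior mass at least $cn^{-2}e^{-b_1\sqrt{\alpha_n}}$. Let $g$ be the mixture given by Theorem 3.1 for some fixed value of $\alpha$ in $I_n$. Then $|g/f_0-1|\le C\eta_n$.

Let $\theta_1^*,\dots,\theta_N^*$ be the points of its grid which lie in $[-2\log n,2\log n]$. Their number $N$ is of order $\sqrt{\alpha_n}(\log n)^{3/2}$. The other grid points have total weight $O(n^{-2})$. Let $p^*\in\mathcal S_N$ be the renormalized weights of the $\theta_j^*$. By Lemma 4.1, we have $\|f-g\|_1\le Cn^{-2}$ whenever

$$\alpha\in I_n,\qquad\|p-p^*\|_1\le2n^{-2},\qquad\max_{j\le N}|\theta_j-\theta_j^*|\le n^{-3}.$$

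By independence, (4.1) and Lemma 4.3(a), this event has prior probability at least $e^{-CN\log n}\ge e^{-Cn\eta_n^2}$. Apply Lemma 4.2 with $\eta=C\eta_n$ and $\xi=Cn^{-2}$. It gives a constant $C_0$ such that

$$D_n\ge e^{-C_0n\eta_n^2}\quad\text{with probability tending to }1. \tag{4.2}$$

*The sieve.* Let $J=\lceil C_1n\eta_n^2/L(n)\rceil$, with $C_1\ge1$. For large $n$ we have $n^{\kappa/2}\le J\le n$, and so $L(J)\ge\kappa L(n)/2$. Define the set of parameters

$$\mathcal F_n=\Big\{e^{-n}\le\alpha\le n^3,\quad\max_{j\le J}|\theta_j|\le n,\quad\sum_{j>J}p_j\le1/n\Big\}.$$

By the conditions on $\pi_\alpha$, (4.1) and Lemma 4.3(b), we can fix $C_1$ so that, for large $n$,

$$\pi(\mathcal F_n^c)\le Cne^{-n}+e^{-cJL(J)}\le e^{-(C_0+1)n\eta_n^2}. \tag{4.3}$$

Partition $\mathcal F_n$ into cells by a grid of mesh $n^{-3}$ in each of the $2J+1$ coordinates $\log\alpha$, $\theta_1,\dots,\theta_J$, $p_1,\dots,p_J$. There are at most $n^{CJ}$ cells. By Lemma 4.1, each has $L_1$ diameter at most $C/n$. Its Hellinger diameter is therefore at most $\tau_n/2$ for large $n$.

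*The tests.* We use the following result of Birgé and Le Cam ([4], Appendix D). If $d_H(f_1,f_0)>\tau$, there is a test $\phi$ based on $X^n$ such that $E_0\phi\le e^{-n\tau^2/8}$, and $E_f(1-\phi)\le e^{-n\tau^2/8}$ whenever $d_H(f,f_1)\le\tau/2$.

Let $\mathcal A_n=\{d_H(f,f_0)>\tau_n\}$. In each cell which meets $\mathcal A_n$, choose $f_1\in\mathcal A_n$ and take the corresponding test. Let $\phi_n$ be the maximum of these tests. Since $J\log n\le Cn\tau_n^2/\tau_0^2$, for large $\tau_0$ we have

$$E_0\phi_n\le n^{CJ}e^{-n\tau_n^2/8}\to0 .$$

By Fubini's theorem and (4.3), again for large $\tau_0$,

$$E_0\Big[(1-\phi_n)\int_{\mathcal A_n}\prod_{i\le n}\frac f{f_0}(X_i)\,d\pi\Big]\le e^{-n\tau_n^2/8}+\pi(\mathcal F_n^c)\le2e^{-(C_0+1)n\eta_n^2}.$$

Combining these two bounds with (4.2) gives $E_0P^\pi[\mathcal A_n|X^n]\le o(1)+2e^{-n\eta_n^2}\to0$. $\square$

### 4.3. Choice of the scale

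*Proof of Theorem 2.1.* Take $\alpha_n=\big(n/(\log n)^{5/2}\big)^{2/(2\beta+1)}$ in Proposition 4.1. The two terms of $\eta_n^2$ are then equal, and

$$\eta_n=\sqrt2\,n^{-\beta/(2\beta+1)}(\log n)^{5\beta/(4\beta+2)} .$$

The factor $\sqrt{\log n/L(n)}$ is $1$ or $\sqrt{\log n}$, according to the choice of $L$. $\square$

*Proof of Theorem 2.2.* If $\beta<1/t-1/2$, the same $\alpha_n$ satisfies $\alpha_n/n^t\to\infty$ and gives the first rate. Otherwise, take $\alpha_n=n^t(\log n)^{4\delta}$. Then $\alpha_n^{-\beta}\le n^{-1+t/2}$, so $\eta_n^2\le2n^{-1+t/2}(\log n)^{5/2+2\delta}$. $\square$

## APPENDIX: PROOF OF LEMMA 3.1

By Taylor's formula and Assumption $\mathbf A_0$, the function $f_0(x)x^{-k_0}(1-x)^{-k_1}$ extends to a continuous function on $[0,1]$ with no zeros. So $q$ is bounded above and away from $0$.

It remains to bound the $C^\beta$ norm of $q$ on $[y_0-1,y_0]$, uniformly in $y_0$. By the symmetry $x\leftrightarrow1-x$, we may assume that $y_0\le1$. Put $x_0=\psi'(y_0)\in(0,1)$ and $r=\lceil\beta\rceil-1$, and define

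$$F(v)=x_0^{-k_0}f_0(x_0v),\qquad0\le v\le1 .$$

For $k_0\le j\le r$, the derivative $F^{(j)}(v)=x_0^{j-k_0}f_0^{(j)}(x_0v)$ is bounded uniformly in $x_0$. The derivatives of order less than $k_0$ vanish at $0$, so they are uniformly bounded too. The Hölder constant of $F^{(r)}$ is at most $Cx_0^{\beta-k_0}\le C$. Thus $\|F\|_{C^\beta}\le C$.

On $[y_0-1,y_0]$ we have

$$q(y)=F(v(y))\,v(y)^{-k_0}\,(1+e^y)^{k_1},\qquad v(y)=\psi'(y)/x_0 .$$

Here $v(y_0)=1$, and $(\log v)'=1-\psi'$ takes values in $[0,1]$ and has bounded derivatives of all orders. Hence $e^{-1}\le v\le1$ on this interval. Each derivative of $v$, of $v^{-k_0}$ and of $(1+e^y)^{k_1}$ is bounded there, uniformly in $y_0\le1$. The chain and product rules now give the required bound. $\square$

## REFERENCES

[1] Bochkina, N. and Rousseau, J. (2017). Adaptive density estimation based on a mixture of Gammas. *Electron. J. Stat.* **11** 916–962.

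[2] de Jonge, R. and van Zanten, J. H. (2010). Adaptive nonparametric Bayesian inference using location-scale mixture priors. *Ann. Statist.* **38** 3300–3320.

[3] Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* **28** 500–531.

[4] Ghosal, S. and van der Vaart, A. W. (2017). *Fundamentals of Nonparametric Bayesian Inference.* Cambridge Univ. Press.

[5] Kruijer, W., Rousseau, J. and van der Vaart, A. W. (2010). Adaptive Bayesian density estimation with location-scale mixtures. *Electron. J. Stat.* **4** 1225–1257.

[6] Maz'ya, V. and Schmidt, G. (1996). On approximate approximations using Gaussian kernels. *IMA J. Numer. Anal.* **16** 13–29.

[7] Micchelli, C. A. (1973). The saturation class and iterates of the Bernstein polynomials. *J. Approx. Theory* **8** 1–18.

[8] Rousseau, J. (2010). Rates of convergence for the posterior distributions of mixtures of Betas and adaptive nonparametric estimation of the density. *Ann. Statist.* **38** 146–180.

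[9] Sethuraman, J. (1994). A constructive definition of Dirichlet priors. *Statist. Sinica* **4** 639–650.

[10] Shen, W., Tokdar, S. T. and Ghosal, S. (2013). Adaptive Bayesian multivariate density estimation with Dirichlet mixtures. *Biometrika* **100** 623–640.

[11] Shen, X. and Wasserman, L. (2001). Rates of convergence of posterior distributions. *Ann. Statist.* **29** 687–714.

[12] Trefethen, L. N. and Weideman, J. A. C. (2014). The exponentially convergent trapezoidal rule. *SIAM Rev.* **56** 385–458.
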